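\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\mo}{\operatorname{mo}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\mto}{\multimap}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\ZZ}{\mathbb Z}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Conley index for arbitrary multivalued maps]
{Conley index for arbitrary multivalued maps on finite topological spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

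\begin{abstract}
Barmak, Mrozek and Wanner defined a Conley index for multivalued maps on
finite $T_0$ spaces which are lower semicontinuous and have closed and acyclic
values. We remove all three hypotheses. For every multivalued map, and more
generally for every correspondence, we construct a well-defined index which
recovers theirs and has the Wa\.zewski property and an attractor-repeller exact
sequence. We then realize every Forman vector field by a correspondence on the
same space with the same isolated invariant sets, Conley indices and Morse
graph, which answers a question of those authors. Finally, we determine
properties of the classical index which cannot be retained once acyclicity is
dropped.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Conley index \cite{conley} detects invariant sets of a dynamical system
from coarse information about a region that surrounds them. This makes it
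well suited to finite models of dynamics. Barmak, Mrozek and Wanner \cite{bmw}
developed such a theory for the iteration of a multivalued map $F:X\mto X$ on a
finite $T_0$ space. Their main result \cite[Theorem~6.7]{bmw} says that the
index of an isolated invariant set does not depend on the isolating set or on
the index pair used to compute it. It assumes that $F$ is lower semicontinuous
and that its values are closed and acyclic.

In this paper we prove that the index is well-defined with no assumption on $F$
at all. We also show that the resulting theory contains the dynamics of
combinatorial vector fields. The rest of this section explains the interest of
these two problems, relates our approach to earlier work, and summarizes the
results.

\subsection{Motivation}
Acyclicity is used in \cite{bmw} to invert, in homology, the projection from
the graph of $F$ onto $X$. Without it there is no index map. Maps obtained from
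data often violate this condition, and the usual remedy of enlarging the values
discards dynamical information; see \cite{bmmp,flpw}.

The hypotheses of \cite{bmw} also exclude very simple flow-like dynamics. In
\cite[Section~8]{bmw} the authors exhibit a Forman vector field on the boundary
of a triangle whose dynamics is not reproduced by any map in their class. They
ask whether the theory can be extended to a larger class, in which
combinatorial vector fields would have an analogue of the time-one map.

\subsection{Previous work}
The index for maps is due to Robbin and Salamon \cite{rs} and Mrozek
\cite{mrozek90}, and in its general form to Szymczak \cite{szymczak} and Franks
and Richeson \cite{fr}. Its multivalued versions on metric spaces
\cite{km,bm} require that the map induce a homomorphism in cohomology. With the
aim of avoiding acyclicity, shift equivalence has been studied for finite
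relations \cite{pmw} and for linear relations \cite{flpw}. These two papers
classify endomorphisms and do not construct an index of isolated invariant
sets. Conley theory for Forman's vector fields \cite{forman} and for
multivector fields was developed separately, see \cite{mrozek17,lkmw}, and
semiflows modelling Forman fields were constructed in \cite{mw}.

We borrow several ideas. Replacing a relation by the shift on its space of
paths is standard in topological dynamics \cite{akin}. Describing a multivalued
map by a pair of single-valued maps is the approach of G\'orniewicz
\cite{gorniewicz}, and our Vietoris maps are a variant of the Vietoris-like
maps of \cite{cmr}. Most importantly, we follow Morita \cite{morita} in working
with the difference of an index pair instead of the pair itself. The formula
for the shift equivalence in Theorem~\ref{thm:main} is the one he uses for
single-valued maps. What is added here is a notion of isolation for arbitrary
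maps on finite spaces, a path space to which that formula applies, and the
results of Sections~\ref{sec:fields} and~\ref{sec:limits}.

\subsection{Computational aspects}
Isolation is verified by inspecting comparable pairs of points in the graph of
$F$. The cohomological index is a direct limit of cohomology modules of
explicit finite complexes, and in general it has infinite rank. For the class
of Vietoris correspondences, which contains the maps of \cite{bmw} and our
models of vector fields, it is given by one endomorphism of the homology of one
finite pair.

\subsection{Outline}
Section~\ref{sec:prelim} collects preliminaries. In Section~\ref{sec:dyn} we
define isolated invariant sets for arbitrary correspondences, and we show that
they are those of \cite{bmw} whenever the latter are defined.
Section~\ref{sec:index} contains the main result, Theorem~\ref{thm:main}: every
isolated invariant set has a well-defined index, which is a shift equivalence
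class of self-maps of pointed compact spaces. Theorem~\ref{thm:finite} shows
that its homology recovers the index of \cite{bmw}.
Section~\ref{sec:properties} derives its properties.

In Section~\ref{sec:fields} we answer the question on vector fields
(Corollary~\ref{cor:forman}). The answer uses correspondences, that is,
multivalued maps whose edges form a finite space of their own.
Section~\ref{sec:limits} shows that the natural strengthenings of our results
are false. In particular, no extension of the index of \cite{bmw} to
non-acyclic values is invariant under continuation, and no extension which
shares two basic properties of ours is local. Section~\ref{sec:future} lists
open problems.

\section{Preliminaries}
\label{sec:prelim}

Homology and cohomology have coefficients in a fixed nonzero commutative ring
$R$. A space is \emph{acyclic} if it has the homology of a point.

\subsection{Finite spaces}
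All finite spaces are $T_0$ and are identified with posets, where $x\le y$
means $x\in\cl y$; see \cite{barmak}. Closed sets are down-sets, continuous
maps are order preserving maps, and locally closed sets are convex sets.
Products and fibre products carry the product order. If $A$ is convex, then its
\emph{mouth} $\mo A:=\cl A\setminus A$ is closed.

Let $|Y|$ be the geometric realization of the order complex of a finite space
$Y$. The map $\mu:|Y|\to Y$ which sends a point to the greatest vertex of its
carrier is continuous, natural in $Y$, and a weak homotopy equivalence
\cite{mccord}. Order preserving maps $\phi\le\psi$ have homotopic
realizations. In particular, $|Y|$ is contractible if $Y$ has a greatest
element.

For a locally compact space $T$, let $T^+$ be its one-point compactification,
with base point $*$. The base point is added even if $T$ is compact. For a
convex set $A\subseteq Y$ we put
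\[
  \langle A\rangle:=\mu^{-1}(A),\qquad
  H_*(Y|A):=\widetilde H_*(\langle A\rangle^+)=H_*(\cl A,\mo A).
\]
This module is computed by the chain complex generated by the simplices of
$|Y|$ whose greatest vertex lies in $A$. The same complex is the relative chain
complex of every pair of closed sets $A_2\subseteq A_1$ with
$A_1\setminus A_2=A$.

We use the following standard way of producing pointed maps, compare
\cite[Section~4]{morita}.

\begin{lem}[Partial maps]
\label{lem:partial}
Let $\phi:T\to T'$ be a continuous map of compact metrizable spaces, and let
$A\subseteq T$ and $B\subseteq T'$ be locally closed. Suppose that
$U\subseteq A\cap\phi^{-1}(B)$ is open in $A$ and closed in $\phi^{-1}(B)$.
Then the map $A^+\to B^+$ which equals $\phi$ on $U$ and $*$ elsewhere is
continuous.
\end{lem}
\begin{proof}
The collapse $A^+\to U^+$ is continuous because $U$ is open in $A$. The map
$\phi^{-1}(B)\to B$ is proper. Hence so is its restriction to the closed set
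$U$, which therefore extends to $U^+\to B^+$.
\end{proof}

If $\phi,A,B,U$ are data of this kind for finite spaces, then applying
$\mu^{-1}$ gives a map $\langle A\rangle^+\to\langle B\rangle^+$. On the chain
level it acts as $\phi$ on simplices with greatest vertex in $U$, and as zero
on all others.

\subsection{Vietoris maps}
A continuous map $p:\Gamma\to X$ of finite spaces is a \emph{Vietoris map} if,
for every continuous map $Y\to X$ from a finite space, the projection
$Y\times_X\Gamma\to Y$ induces an isomorphism in homology. It is immediate that
Vietoris maps are surjective, and that they are stable under composition and
base change.

\begin{lem}[Properties of Vietoris maps]
\label{lem:vietoris}
Let $p:\Gamma\to X$ be a continuous map of finite spaces.
\begin{itemize}
\item[(i)] The map $p$ is Vietoris if and only if $C\times_X\Gamma$ is acyclic
for every order preserving map $C\to X$ from a nonempty finite totally ordered
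set.
\item[(ii)] If $p$ is Vietoris and $A\subseteq X$ is convex, then
$p_*:H_*(\Gamma|p^{-1}A)\to H_*(X|A)$ is an isomorphism. The same holds in
cohomology.
\end{itemize}
\end{lem}
\begin{proof}
The condition in (i) is clearly necessary. If it holds, then for every $Y\to X$
the preimage of each closed simplex under $|Y\times_X\Gamma|\to|Y|$ is acyclic.
A simplicial map with this property is a homology isomorphism, by the
Mayer--Vietoris sequence and induction on the number of simplices of the
target. For (ii), take $Y=\cl A$ and $Y=\mo A$ and apply the five lemma. A
homology isomorphism of bounded free complexes is a chain homotopy equivalence,
which gives the statement for cohomology.
\end{proof}

\subsection{Shift equivalence}
Endomorphisms $a:A\to A$ and $b:B\to B$ in a category are \emph{shift
equivalent} if there are morphisms $r:A\to B$, $s:B\to A$ and an integer
$k\ge0$ with
\[
  ra=br,\qquad sb=as,\qquad sr=a^k,\qquad rs=b^k.
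\]
This is an equivalence relation, and functors preserve it. A functor $L$ on the
category of endomorphisms is \emph{normal} if it sends each morphism
$a:(A,a)\to(A,a)$ to an isomorphism. In this case $L(s)L(r)$ and $L(r)L(s)$ are
isomorphisms, so that $L(A,a)\cong L(B,b)$. Examples for modules are the direct
limit of $A\xrightarrow{a}A\xrightarrow{a}\cdots$ and the Leray functor
\cite{mrozek90}. On a finite-dimensional vector space both give the restriction
of $a$ to its eventual image.

\section{Correspondences and isolated invariant sets}
\label{sec:dyn}

In this section we introduce the dynamical systems to be studied and our
substitute for index pairs. From now on $X$ is a finite $T_0$ space.

\subsection{Correspondences}

\begin{defn}[Correspondence]
A \emph{correspondence} on $X$ is a triple $F=(\Gamma,p,q)$, where $\Gamma$ is
a finite space and $p,q:\Gamma\to X$ are continuous. It is a \emph{Vietoris
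correspondence} if $p$ is a Vietoris map. A \emph{morphism}
$(\Gamma',p',q')\to(\Gamma,p,q)$ is a continuous map $j:\Gamma'\to\Gamma$ with
$pj=p'$ and $qj=q'$.
\end{defn}

We view $\gamma\in\Gamma$ as an edge from $p\gamma$ to $q\gamma$, and we write
$F(x):=q(p^{-1}(x))$. A \emph{solution} is a sequence $(x_i)$, indexed by an
interval of integers, with $x_{i+1}\in F(x_i)$. It is a \emph{path} if the
interval is finite, and it is \emph{full} if the interval is $\ZZ$. For
$D\subseteq X$, the set $\Inv D$ consists of the points lying on a full
solution in $D$. A set $S$ is \emph{invariant} if $\Inv S=S$.

Every multivalued map $F:X\mto X$ is regarded as the correspondence given by
its graph $\{(x,y)\mid y\in F(x)\}\subseteq X\times X$ and the two projections.
If $F$ has closed values, then lower semicontinuity means that $x\le x'$
implies $F(x)\subseteq F(x')$; see \cite[Section~2]{bmw}. If in addition the
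values are acyclic, then $F$ is a Vietoris correspondence. Indeed, over
$x_0\le\dots\le x_k$ the fibre product consists of the pairs $(i,y)$ with
$y\in F(x_i)$, and $(i,y)\mapsto(k,y)$ deforms it onto $F(x_k)$.

\subsection{Blocks}

\begin{defn}[Block, isolated invariant set]
\label{def:block}
A convex set $D\subseteq X$ is a \emph{block} for $F=(\Gamma,p,q)$ if the
following hold for all $\gamma\le\gamma'$ in $\Gamma$:
\begin{itemize}
\item[(B1)] If $p\gamma,\,p\gamma',\,q\gamma\in D$, then $q\gamma'\in D$.
\item[(B2)] If $p\gamma',\,q\gamma,\,q\gamma'\in D$, then $p\gamma\in D$.
\end{itemize}
A set $S$ is an \emph{isolated invariant set} if $S=\Inv D$ for some block $D$.
\end{defn}

The two conditions say that $\Gamma_D:=p^{-1}D\cap q^{-1}D$ is open in
$p^{-1}D$ and closed in $q^{-1}D$. The whole space is always a block.

We compare this with the definitions of \cite{bmw}, where $F$ is a lower
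semicontinuous map with closed values. There a closed set $N$ \emph{isolates}
an invariant set $S$ if every path in $N$ with endpoints in $S$ lies in $S$,
and if $S\cap\cl(F(S)\setminus N)=\emptyset$. An \emph{index pair} for $S$ in
$N$ is a pair of closed sets $P_2\subseteq P_1\subseteq N$ such that
\begin{itemize}
\item[(IP1)] $F(P_i)\cap N\subseteq P_i$ for $i=1,2$,
\item[(IP2)] $P_1\cap\cl(F(P_1)\setminus N)\subseteq P_2$,
\item[(IP3)] $S=\Inv(P_1\setminus P_2)$.
\end{itemize}
Every isolating set contains an index pair \cite[Theorem~5.5]{bmw}.

\begin{prop}[Blocks and index pairs]
\label{prop:pairs}
Let $F:X\mto X$ be lower semicontinuous with closed values. If $P$ is an index
pair, then $P_1\setminus P_2$ is a block. Conversely, if $D$ is a block, then
$N=\cl D$ isolates $\Inv D$, and $(\cl D,\mo D)$ is an index pair in $N$. Hence
the isolated invariant sets of Definition~\ref{def:block} are exactly those
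of~\cite{bmw}.
\end{prop}
\begin{proof}
Let $D=P_1\setminus P_2$, and let $(x,y)\le(x',y')$ lie in the graph. Suppose
that $x',y\in D$. Then $y'\in N$ by (IP2), so $y'\in P_1$ by (IP1). Also
$y'\notin P_2$, since $P_2$ is closed. Next, $x\in P_1$, and $x\in P_2$ would
give $y\in P_2$ by (IP1). Thus $x,y'\in D$, which proves (B1) and (B2).

Conversely, let $D$ be a block and $N=\cl D$. Suppose that $x\in\cl D$ and
$y'\in F(x)$, and that some $y\in D$ satisfies $y\le y'$. Choose $x'\in D$ with
$x\le x'$. The pairs $(x,y)\le(x',y)\le(x',y')$ lie in the graph. Hence
$y'\in D$ by (B1) and $x\in D$ by (B2). The first conclusion gives (IP2), and
with it $\Inv D\cap\cl(F(\Inv D)\setminus N)=\emptyset$. The second gives
$F(\mo D)\cap D=\emptyset$, which is (IP1). Therefore a path in $N$ which ends
in $D$ lies in $D$. If both its endpoints are in $\Inv D$, then it extends to a
full solution in $D$, and so it lies in $\Inv D$.
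\end{proof}

\section{Definition of the Conley index}
\label{sec:index}

Let $F=(\Gamma,p,q)$ be an arbitrary correspondence on $X$. Since $p_*$ need
not be invertible, we pass to a larger space on which the dynamics is
single-valued.

\subsection{The path space}
Put $\Gamma^0:=X$, and for $n\ge1$ let
\[
  \Gamma^n:=\{(\gamma_1,\dots,\gamma_n)\mid \gamma_i\in\Gamma,\
  q\gamma_i=p\gamma_{i+1}\text{ for }1\le i<n\},
\]
with the product order. Let $\kappa_0,\dots,\kappa_n:\Gamma^n\to X$ be the
successive vertices. Let $\alpha,\beta:\Gamma^{n+1}\to\Gamma^n$ delete the last
and the first edge, respectively; for $n=0$ these maps are $p$ and $q$. Then
$\alpha\beta=\beta\alpha$. The \emph{path space}
\[
  \Sigma:=\varprojlim\big(|\Gamma^0|\xleftarrow{|\alpha|}|\Gamma^1|
  \xleftarrow{|\alpha|}|\Gamma^2|\xleftarrow{|\alpha|}\cdots\big)
\]
is compact and metrizable. The \emph{shift} $\sigma:\Sigma\to\Sigma$ is the
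continuous map given by $(\sigma u)^n:=|\beta|(u^{n+1})$ for
$u=(u^n)_{n\ge0}$.

For $i\ge0$ and $n>i$, let $\mu_i(u)\in X$ be the vertex $\kappa_i(\mu(u^n))$,
and let $\nu_i(u)\in\Gamma$ be the $(i+1)$st edge of $\mu(u^n)$. By naturality
of $\mu$ these do not depend on $n$. The maps $\mu_i$ and $\nu_i$ are
continuous, and
\[
  p\nu_i=\mu_i,\qquad q\nu_i=\mu_{i+1},\qquad \mu_i\sigma=\mu_{i+1}.
\]
In particular, $(\mu_i(u))_{i\ge0}$ is a solution. For a convex set $D$ and
integers $0\le a\le b$, define the locally closed set
\[
  W_D[a,b]:=\{u\in\Sigma\mid \mu_i(u)\in D\text{ for }a\le i\le b\}.
\]

\begin{lem}[Blocks in the path space]
\label{lem:windows}
If $D$ is a block, then $W_D[a,b]$ is open in $W_D[a,a]$ and closed in
$W_D[b,b]$.
\end{lem}
\begin{proof}
The set $W_D[i,i+1]=\nu_i^{-1}(\Gamma_D)$ is open in
$W_D[i,i]=\nu_i^{-1}(p^{-1}D)$ and closed in
$W_D[i+1,i+1]=\nu_i^{-1}(q^{-1}D)$. Hence $W_D[a,b+1]$ is open in $W_D[a,b]$
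and closed in $W_D[a+1,b+1]$. Now use induction on $b-a$.
\end{proof}

\begin{defn}[Index map]
The \emph{index space} of a block $D$ is $K_D:=W_D[0,0]^+$. The \emph{index
map} $\sigma_D:K_D\to K_D$ equals $\sigma$ on $W_D[0,1]$ and $*$ elsewhere.
\end{defn}

The index map is continuous by Lemmas~\ref{lem:partial} and~\ref{lem:windows}.

\subsection{The Conley index}

\begin{thm}[Well-definedness of the Conley index]
\label{thm:main}
Let $F$ be any multivalued map, or any correspondence, on a finite $T_0$ space
$X$. If $D$ and $D'$ are blocks with $\Inv D=\Inv D'$, then $\sigma_D$ and
$\sigma_{D'}$ are shift equivalent in the category of pointed compact
metrizable spaces.
\end{thm}
\begin{proof}
Let $n$ be the cardinality of $X$. If $x_0,\dots,x_{2n}$ is a path in $D$, then
each of its halves $x_0,\dots,x_n$ and $x_n,\dots,x_{2n}$ repeats a point.
Hence $x_n\in\Inv D\subseteq D'$. By symmetry we obtain, for $b-a\ge2n$,
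\begin{equation}
\label{eq:middle}
  W_D[a,b]\subseteq W_{D'}[a+n,b-n],\qquad
  W_{D'}[a,b]\subseteq W_D[a+n,b-n].
\end{equation}
Define $r:K_D\to K_{D'}$ to be $\sigma^{3n}$ on
\[
  U:=W_D[0,2n]\cap W_{D'}[n,3n]
\]
and $*$ elsewhere. Define $s:K_{D'}\to K_D$ by exchanging $D$ and $D'$.

{\em Step 1. Continuity.} We use Lemma~\ref{lem:windows} and
\eqref{eq:middle}. The set $W_D[0,2n]$ is open in $W_D[0,0]$. It is contained
in $W_{D'}[n,n]$, in which $W_{D'}[n,3n]$ is open. So $U$ is open in
$W_D[0,0]$. Similarly, $W_{D'}[n,3n]$ is closed in
$W_{D'}[3n,3n]=\sigma^{-3n}(W_{D'}[0,0])$. It is contained in $W_D[2n,2n]$, in
which $W_D[0,2n]$ is closed. So $U$ is closed in $W_{D'}[3n,3n]$. By
Lemma~\ref{lem:partial} the map $r$ is continuous, and so is $s$.

{\em Step 2. Equivariance.} The maps $\sigma_{D'}r$ and $r\sigma_D$ equal
$\sigma^{3n+1}$ on
\[
  W_D[0,2n]\cap W_{D'}[n,3n+1]
  \quad\text{and}\quad
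  W_D[0,2n+1]\cap W_{D'}[n+1,3n+1],
\]
respectively, and $*$ elsewhere. By \eqref{eq:middle} both sets equal
$W_D[0,2n+1]\cap W_{D'}[n,3n+1]$. Thus $\sigma_{D'}r=r\sigma_D$, and likewise
$\sigma_Ds=s\sigma_{D'}$.

{\em Step 3. Composition.} The map $sr$ equals $\sigma^{6n}$ on
\[
  W_D[0,2n]\cap W_{D'}[n,5n]\cap W_D[4n,6n]
\]
and $*$ elsewhere. By \eqref{eq:middle} this set is $W_D[0,6n]$. Hence
$sr=\sigma_D^{6n}$, and likewise $rs=\sigma_{D'}^{6n}$.
\end{proof}

We write $\check H$ for reduced \v Cech homology and cohomology.

\begin{defn}[The Conley index]
The \emph{Conley index} of an isolated invariant set $S$ is the shift
equivalence class of $\sigma_D$, where $D$ is any block with $\Inv D=S$. For a
normal functor $L$, the \emph{homological index} is
$L(\check H_*(K_D),(\sigma_D)_*)$. The \emph{cohomological index} is the direct
limit
\[
  \CH^*(S,F):=\varinjlim\big(\check H^*(K_D),\sigma_D^*\big),
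\]
a graded module with an automorphism.
\end{defn}

By Theorem~\ref{thm:main}, none of these depends on $D$ up to isomorphism.

The space $K_D$ is the inverse limit of the finite pointed complexes
$\langle\kappa_0^{-1}D\rangle^+$, formed in $|\Gamma^n|$, with bonding maps
induced by $\alpha$. The continuity of the \v Cech theories
\cite[Chapter~X]{es} therefore gives
\begin{equation}
\label{eq:tower}
  \check H_*(K_D)=\varprojlim_n H_*(\Gamma^n|\kappa_0^{-1}D),\qquad
  \check H^*(K_D)=\varinjlim_n H^*(\Gamma^n|\kappa_0^{-1}D).
\end{equation}

\begin{ex}[Subshifts of finite type]
Let $X$ be discrete and let $F:X\mto X$ be arbitrary. Then $\Sigma$ is the
space of forward solutions, and $\check H^0(K_X)$ is the module of locally
constant functions on it. Hence $\CH^0(\Inv X,F)$ is the module of locally
constant functions on the space of full solutions, with the automorphism
induced by the shift. It has infinite rank when there are infinitely many full
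solutions.
\end{ex}

\subsection{Vietoris correspondences}
For a block $D$, Lemma~\ref{lem:partial} with $U=\Gamma_D$ gives a map
$q_D:\langle p^{-1}D\rangle^+\to\langle D\rangle^+$. If $F$ is a Vietoris
correspondence, then Lemma~\ref{lem:vietoris}(ii) allows us to define
\[
  I_D:=(q_D)_*\circ p_*^{-1}:H_*(X|D)\to H_*(X|D).
\]

\begin{thm}[Finite form of the index]
\label{thm:finite}
Let $F$ be a Vietoris correspondence and let $D$ be a block. The projection
$K_D\to\langle D\rangle^+$ induces isomorphisms in \v Cech homology and
cohomology. They identify $(\sigma_D)_*$ with $I_D$, and $\sigma_D^*$ with
$(p^*)^{-1}q_D^*$.

If $F$ is a lower semicontinuous map with closed and acyclic values, and if $P$
is an index pair with $P_1\setminus P_2=D$, then $I_D$ is the index map $I_P$
of \cite{bmw}. Thus for every normal functor the homological index is the
Conley index of \cite{bmw}.
\end{thm}
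\begin{proof}
The map $\alpha:\Gamma^{n+1}=\Gamma^n\times_X\Gamma\to\Gamma^n$ is a base
change of $p$, so it is Vietoris. By Lemma~\ref{lem:vietoris}(ii), all bonding
maps in \eqref{eq:tower} are isomorphisms. Let $\rho_0$ and $\rho_1$ be the
projections of $K_D$ to $\langle D\rangle^+$ and $\langle p^{-1}D\rangle^+$.
Then $\rho_0=p\rho_1$ and $\rho_0\sigma_D=q_D\rho_1$, which proves the first
part.

In \cite[Definition~6.3]{bmw} one puts
$\bar P_i=P_i\cup\cl(F(P_1)\setminus N)$ and defines $I_P$ as the composition
\[
  H_*(P)\xrightarrow{p_*^{-1}}H_*(p^{-1}P_1,p^{-1}P_2)
  \xrightarrow{q_*}H_*(\bar P)\xrightarrow{\iota_*^{-1}}H_*(P),
\]
where $\iota$ is the inclusion. By (IP2) we have
$\bar P_1\setminus\bar P_2=D$. So $P$ and $\bar P$ have the same relative chain
complex, namely that of $H_*(X|D)$, and $\iota$ acts as the identity. The
complex of $(p^{-1}P_1,p^{-1}P_2)$ is that of $H_*(\Gamma|p^{-1}D)$. On it, $q$
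annihilates the simplices whose greatest vertex is not mapped into $D$, and so
it acts as $q_D$. Hence $I_P=I_D$.
\end{proof}

In view of Proposition~\ref{prop:pairs}, Theorems~\ref{thm:main}
and~\ref{thm:finite} together contain \cite[Theorem~6.7]{bmw}.

\section{Properties of the Conley index}
\label{sec:properties}

Unless stated otherwise, $F=(\Gamma,p,q)$ is an arbitrary correspondence and
$D$ is a block for it.

\subsection{The Wa\.zewski property and exactness}

\begin{prop}[Wa\.zewski property]
If no iterate of $\sigma_D$ is constant, and in particular if
$\CH^*(\Inv D,F)\ne0$, then $\Inv D\ne\emptyset$.
\end{prop}
\begin{proof}
If $\Inv D=\emptyset$, then $W_D[0,2n]=\emptyset$, where $n$ is the cardinality
of $X$. Hence $\sigma_D^{2n}$ is constant.
\end{proof}

\begin{prop}[Attractor-repeller sequence]
\label{prop:exact}
Let $A\subseteq D$ be closed in $D$, with $F(A)\cap D\subseteq A$, and put
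$A'=D\setminus A$. Then $A$ and $A'$ are blocks, and there is an exact sequence
\[
 \cdots\to\CH^k(\Inv A')\to\CH^k(\Inv D)\to\CH^k(\Inv A)
 \to\CH^{k+1}(\Inv A')\to\cdots
\]
which is compatible with the automorphisms. If $A'$ also satisfies the
hypotheses on $A$, then $\CH^*(\Inv D)\cong\CH^*(\Inv A)\oplus\CH^*(\Inv A')$.
\end{prop}
\begin{proof}
Both sets are convex. When we check (B1) or (B2) for one of them, the point in
the conclusion lies in $D$, because $D$ is a block. For $A$, we get
$q\gamma'\in A$ in (B1) from $F(A)\cap D\subseteq A$, and $p\gamma\in A$ in
(B2) because $A$ is closed in $D$. For $A'$, we get $q\gamma'\in A'$ in (B1)
because $A'$ is open in $D$. In (B2), $p\gamma\in A$ would force
$q\gamma\in A$, so $p\gamma\in A'$.

The space $K_A$ is closed in $K_D$, and $\sigma_D$ restricts to $\sigma_A$ on
it. The quotient is $K_{A'}$, with induced map $\sigma_{A'}$. Now take the
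direct limit of the exact \v Cech cohomology sequence of the pair $(K_D,K_A)$.
Under the last hypothesis we have $K_D=K_A\vee K_{A'}$ and
$\sigma_D=\sigma_A\vee\sigma_{A'}$.
\end{proof}

\subsection{Selectors and continuation}
An inclusion $F'\le F$ of multivalued maps, meaning $F'(x)\subseteq F(x)$ for
all $x$, is an example of a morphism. The next result shows that the index of
$F$ bounds the indices of all its Vietoris selectors. Its second part extends
the continuation theorem \cite[Proposition~7.5]{bmw}.

\begin{prop}[Selectors and continuation]
\label{prop:cont}
Let $j:F'\to F$ be a morphism, where $F'$ is a Vietoris correspondence, and let
$D$ be a block for $F$. Then $D$ is a block for $F'$, and $j$ induces a
surjection
\[
  \CH^*(\Inv_FD,F)\to\CH^*(\Inv_{F'}D,F')
\]
which commutes with the automorphisms. If $F$ is also Vietoris, then $F$ and
$F'$ have the same map $I_D$.
\end{prop}
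\begin{proof}
Conditions (B1) and (B2) pull back along $j$. The morphism induces a map
$\Sigma'\to\Sigma$ which commutes with the shifts and with all $\mu_i$. This
gives a map $j_D:K'_D\to K_D$ which commutes with the index maps and with the
projections to $\langle D\rangle^+$. By Theorem~\ref{thm:finite}, the
composition of $j_D^*$ with $H^*(X|D)\to\check H^*(K_D)$ is an isomorphism.
Hence $j_D^*$ is surjective, and it remains so in the direct limit. The last
statement follows from $p_*j_*=p'_*$ and $(q_D)_*j_*=(q'_D)_*$.
\end{proof}

\section{Combinatorial vector fields}
\label{sec:fields}

We now construct a combinatorial time-one map for vector fields and
multivector fields.

\subsection{Multivector fields}
We recall the setting of \cite{lkmw}. A \emph{multivector field} $\cV$ is a
partition of $X$ into nonempty convex sets, called \emph{multivectors}. We
write $[x]$ for the multivector containing $x$. A multivector $V$ is
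\emph{regular} if $H_*(X|V)=0$, and \emph{critical} otherwise. The dynamics is
given by the \emph{essential} solutions of $x\mapsto[x]\cup\cl x$. These are
the full solutions which do not stay in one regular multivector forever, in
either time direction. An invariant set is isolated if and only if it is a
convex union of multivectors, and the Conley index of such a set $S$ is
$H_*(X|S)$ \cite{lkmw}.

For a family $\cR$ of regular multivectors, let $\cG_\cR$ be the directed graph
with vertex set $\cV$ which has
\begin{itemize}
\item an arrow $V\to V'$ whenever $V'$ meets $\mo V$, and
\item a loop at every $V\notin\cR$.
\end{itemize}
Call a union $S$ of multivectors \emph{$\cR$-invariant} if each of its
multivectors lies on a bi-infinite walk in $\cG_\cR$ within $S$. Suppose that
$\cR$ consists of all regular multivectors. Then essential solutions project
onto the bi-infinite walks, once repetitions of a regular multivector are
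deleted. So the isolated invariant sets of $\cV$ are the convex $\cR$-invariant
sets. The Morse graph of $\cV$ is formed by the nontrivial strongly connected
components of $\cG_\cR$, ordered by reachability. Here a component is
\emph{nontrivial} if it contains a cycle.

\begin{thm}[Time-one correspondence]
\label{thm:fields}
Let $\cV$ be a multivector field on $X$ whose multivectors are connected. Let
$\cR$ be any family of regular multivectors, each of which has a greatest
element. Then there is a Vietoris correspondence $G$ on $X$ with the following
properties.
\begin{itemize}
\item[(a)] Every convex union $S$ of multivectors is a block for $G$, and
$I_S$ is the identity of $H_*(X|S)$.
\item[(b)] The isolated invariant sets of $G$ are exactly the convex
$\cR$-invariant sets.
\item[(c)] The nontrivial strongly connected components of the digraph of $G$
are the unions of the multivectors in the nontrivial strongly connected
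components of $\cG_\cR$. The reachability orders agree.
\end{itemize}
\end{thm}

The proof occupies the next three subsections.

\subsection{The construction}
For $V\in\cR$, let $\tau_V$ be its greatest element. Since $\cl V=\cl\tau_V$ is
contractible and $V$ is regular, the mouth $\mo V$ is acyclic.

Informally, a point of the cell $x$ is first pushed to a face $z$. If
$[z]\in\cR$, the point may then travel across $[z]$, and it has to leave $[z]$
if it started there. Finally, its position is blurred within the multivector
it has reached.

Let $E$ be the set of triples $e=(x,z,\epsilon)$ with $z\le x$ which are of one
of the three types in the following table. The table also defines a set
$Y(e)\subseteq X$ and a point $w(e)\in[z]$.
\begin{center}
\begin{tabular}{|l|c|l|c|c|}\hline
type & $\epsilon$ & condition & $Y(e)$ & $w(e)$\\ \hline
resting & $0$ & $[z]\notin\cR$ or $x\notin[z]$ & $\{z\}$ & $z$\\
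crossing & $1$ & $[z]\in\cR$ and $x\notin[z]$ & $\{\tau_{[z]}\}$ & $\tau_{[z]}$\\
leaving & $1$ & $[z]\in\cR$ and $x\in[z]$ & $\mo[z]$ & $\tau_{[z]}$\\ \hline
\end{tabular}
\end{center}
We order $E$ by declaring $(x,z,\epsilon)\le(x',z',\epsilon')$ if
\[
  x\le x',\quad z\le z',\quad \epsilon\le\epsilon',\quad
  \text{and in addition $[z]=[z']$ in case $\epsilon=1$.}
\]
The map $w:E\to X$ is order preserving, and $y\le w(e)$ for all $y\in Y(e)$.
Put
\begin{align*}
  \Delta&:=\{(e,y)\in E\times X\mid y\in Y(e)\},\\
  \Gamma&:=\{(e,y,m,t)\in\Delta\times X\times X\mid m,t\in[y],\ y\le m,\
  t\le m\},
\end{align*}
both with the product order. We define $G:=(\Gamma,p,q)$, where $p$ and $q$ are
the coordinates $x$ and $t$.

\begin{lem}[The Vietoris property]
The map $p$ is a Vietoris map.
\end{lem}
\begin{proof}
We apply Lemma~\ref{lem:vietoris}(i), with $C=\{0<\dots<k\}$, to each of the
three projections $\Gamma\to\Delta\to E\to X$.

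{\em Step 1. The map $E\to X$.} Let $x_0\le\dots\le x_k$. The fibre product
consists of the triples $(i,z,\epsilon)$ with $(x_i,z,\epsilon)\in E$. For such
a triple we also have $(x_k,z,\epsilon)\in E$, because $x_k\in[z]$ implies
$x_i\in[z]$ by convexity. Thus $(i,z,\epsilon)\mapsto(k,z,\epsilon)$ deforms
the fibre product onto the fibre over $x=x_k$.

For $z\le x$, let $\epsilon_z=1$ if $[z]\in\cR$ and $x\in[z]$, and let
$\epsilon_z=0$ otherwise. This is the least $\epsilon$ with
$(x,z,\epsilon)\in E$. If $z\le z'\le x$ and $\epsilon_z=1$, then $z'\in[z]$ by
convexity, and so $\epsilon_{z'}=1$. Hence
$(x,z,\epsilon)\mapsto(x,z,\epsilon_z)$ is an order preserving self-map of the
fibre. It is below the identity, and it is also below the constant map with
value $(x,x,\epsilon_x)$. So the fibre is contractible.

{\em Step 2. The map $\Delta\to E$.} Let $e_0\le\dots\le e_k$. The fibre
product consists of the pairs $(i,y)$ with $y\in Y(e_i)$. If $e_k$ is resting
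or crossing, then $(k,w(e_k))$ is its greatest element. Suppose that $e_k$ is
leaving, and let $V=[z_k]$. If $z_i\in V$, then $z_i\le x_i\le x_k$ gives
$x_i\in V$, so $e_i$ is leaving and $Y(e_i)=\mo V$. If $z_i\notin V$, then
$\epsilon_i=0$ by the definition of the order, and
$Y(e_i)=\{z_i\}\subseteq\mo V$. Thus $(i,y)\mapsto(k,y)$ deforms the fibre
product onto the acyclic space $\mo V$.

{\em Step 3. The map $\Gamma\to\Delta$.} Over $(e_0,y_0)\le\dots\le(e_k,y_k)$,
the inequalities $(i,m,t)\le(i,m,m)\ge(i,y_i,y_i)$ deform the fibre product
onto a copy of $C$.
\end{proof}

\subsection{Blocks and index maps}
We prove (a). Regard $x,z,w,y,m,t$ as order preserving maps $\Gamma\to X$. They
form a fence
\begin{equation}
\label{eq:fence}
  p=x\ \ge\ z\ \le\ w\ \ge\ y\ \le\ m\ \ge\ t=q .
\end{equation}
Let $S$ be a convex union of multivectors. Fix $\gamma\le\gamma'$ in $\Gamma$,
and denote their coordinates by $x,z,\dots$ and $x',z',\dots$, respectively.
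The points $z,w$ lie in one multivector, and so do $y,m,t$. Moreover:
\begin{itemize}
\item[(1)] If $x,y\in S$, then $z\in S$. Indeed, $z\in[x]$ for the leaving
type, and $z\in[y]$ for the other two.
\item[(2)] If $z,x'\in S$, then $x,z'\in S$, since both lie between $z$ and
$x'$.
\end{itemize}
Now let $\phi\le\psi$ be two of the maps in \eqref{eq:fence} which are equal or
adjacent. We claim that
\begin{align}
  x,\,x',\,\phi(\gamma)\in S&\ \Longrightarrow\ \psi(\gamma')\in S,
  \label{eq:c1}\\
  x',\,\phi(\gamma),\,\psi(\gamma')\in S&\ \Longrightarrow\ x\in S.
  \label{eq:c2}
\end{align}

Implication \eqref{eq:c1} is trivial if $\psi=p$. Otherwise $\phi\ne p$ as
well, and so $z\in S$, either directly or by (1). Then $z',w'\in S$ by (2),
which settles the case $\psi\in\{z,w\}$. If $\psi\in\{y,m,t\}$, then also
$\phi\in\{y,m,t\}$, so that $y\in S$. From $y\le y'\le w'$ we get $y'\in S$,
and hence $\psi(\gamma')\in S$.

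Implication \eqref{eq:c2} is trivial if $\phi=p$. Suppose that $\phi\ne p$. If
$\phi\in\{z,w\}$, or if $\gamma$ is not of leaving type, then
$\phi(\gamma)\in[z]$. So $z\in S$, and $x\in S$ by (2). It remains to consider
$\phi\in\{y,m,t\}$ and $\gamma$ of leaving type. Then $\psi\ne p$, and so
$z'\in S$, either directly or by (1) applied to $\gamma'$. Since $\epsilon=1$,
we have $[x]=[z]=[z']$, and thus $x\in S$.

For adjacent maps $\phi\le\psi$, consider the correspondence with edge space
$\Gamma\times\{0<1\}$, first map $p$, and second map given by $\phi$ at level
$0$ and by $\psi$ at level $1$. It is Vietoris, and $S$ is a block for it by
\eqref{eq:c1} and \eqref{eq:c2}. The two ends are morphisms from
$(\Gamma,p,\phi)$ and $(\Gamma,p,\psi)$. By Proposition~\ref{prop:cont}, the
set $S$ is a block for both, with the same map $I_S$. Going along
\eqref{eq:fence}, we find that $G$ has the same map $I_S$ as $(\Gamma,p,p)$,
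for which it is the identity. This proves (a).

\subsection{Invariant sets}
For $y\in X$, let $U(y)$ be the set of all $t\in[y]$ which have a common upper
bound with $y$ in $[y]$. It contains every point of $[y]$ that is comparable to
$y$, and it equals $[y]$ if $[y]\in\cR$. Inspecting the three types gives
\begin{equation}
\label{eq:G}
  G(x)=\begin{cases}
  U(\cl x)&\text{if }[x]\notin\cR,\\
  U(\mo[x])&\text{if }[x]\in\cR.
  \end{cases}
\end{equation}
Hence every step of a solution of $G$ projects to an arrow of $\cG_\cR$.

Conversely, let $V\to V'$ be an arrow, and let $a\in V$ and $a'\in V'$. We
claim that $a$ is joined to $a'$ by a path of positive length in $V\cup V'$. A
multivector outside $\cR$ is connected. So by \eqref{eq:G}, any two of its
points, equal or not, are joined by a path of positive length within it. This
settles the loops. If $V\ne V'$, choose $x\in V$ and $z\in V'$ with $z\le x$,
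so that $z\in G(x)$. If $V\in\cR$, then $G(a)=G(x)$, and otherwise we can walk
from $a$ to $x$ in $V$. If $V'\in\cR$, then $a'\in G(x)$, and otherwise we can
walk from $z$ to $a'$ in $V'$. The claim follows.

This proves (c). It also shows that a union of multivectors is invariant for
$G$ if and only if it is $\cR$-invariant. In view of (a), assertion (b) is now
reduced to the next lemma.

\begin{lem}[Invariant parts of blocks]
If $D$ is a block for $G$, then $S=\Inv D$ is a convex union of multivectors.
\end{lem}
\begin{proof}
First let $V\notin\cR$, and let $a\le a'$ be points of $V$. We have the edges
\[
  ((a,a,0),a,a,a)\ \le\ ((a,a,0),a,a',a')\ \le\ ((a',a',0),a',a',a').
\]
If $a\in D$, then (B1) for the first two gives $a'\in D$. If $a'\in D$, then
(B2) for the last two gives $a\in D$. Since $V$ is connected, it is contained
in $D$ as soon as it meets $D$. In that case $V\subseteq S$, because
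$a\in G(a)$ for all $a\in V$.

Next let $V\in\cR$ and $a\in V\cap S$, and write $\tau=\tau_V$. Choose
$a_-,a_+\in S$ with $a\in G(a_-)$ and $a_+\in G(a)$. An edge $(e,y,m,a)$ from
$a_-$ to $a$ is below the edge $(e,y,\tau,\tau)$, so $\tau\in D$ by (B1). By
\eqref{eq:G} there is $y_+\in\mo V$ with $a_+\in U(y_+)$. Let $m_+\in[y_+]$ be
a common upper bound of $y_+$ and $a_+$. For every $v\in V$ we have the edges
\[
  ((v,v,1),y_+,m_+,a_+)\ \le\ ((\tau,\tau,1),y_+,m_+,a_+),
\]
so $v\in D$ by (B2). Moreover, $v\in G(a_-)$ and $a_+\in G(v)$ by \eqref{eq:G}.
Hence $v\in S$. Thus $S$ is a union of multivectors.

Finally, let $a\le b\le c$ with $a,c\in S$. Then $b\in D$. If $[b]$ equals
$[a]$ or $[c]$, then $b\in S$. Otherwise \eqref{eq:G} gives $b\in G(c)$ and
$a\in G(b)$, and again $b\in S$.
\end{proof}

This completes the proof of Theorem~\ref{thm:fields}.

\subsection{Forman vector fields}
A Forman vector field on a finite regular CW complex is a partition of its face
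poset into single cells and pairs consisting of a cell and one of its facets.
Every such multivector has a greatest element. The single cells are critical
and the pairs are regular.

\begin{cor}[Vector fields as discrete-time systems]
\label{cor:forman}
Let $\cV$ be a multivector field on $X$ with connected multivectors. Then there
is a Vietoris correspondence on $X$ for which every isolated invariant set $S$
of $\cV$ is an isolated invariant set, with index $(H_*(X|S),\id)$.

If every regular multivector has a greatest element, and in particular if $\cV$
is a Forman vector field, then the correspondence can be chosen to have exactly
the same isolated invariant sets and the same Morse graph as $\cV$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:fields}, with $\cR=\emptyset$ for the first statement
and with $\cR$ the family of all regular multivectors for the second.
\end{proof}

\begin{ex}[The boundary of a triangle]
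Consider the field with critical cells $B$ and $AC$ and with vectors
$\{A,AB\}$ and $\{C,BC\}$, and let $S=\{B,AC\}$; compare
\cite[Section~8]{bmw}. Suppose that a lower semicontinuous map $F$ with
nonempty closed values has Morse sets $\{B\}$ and $\{AC\}$. Each of $F(A)$ and
$F(C)$ contains a vertex, and neither $A$ nor $C$ is recurrent. So one of these
values, say $F(A)$, contains $B$. Then $AC,A,B$ is a path in $\cl S$, and $S$
is not isolated for $F$.

Our correspondence has $G(AC)=X\setminus\{B\}$ and $G(x)=\{B\}$ for all other
$x$. For it, $S$ is isolated. Its index is $R$ in degrees $0$ and $1$, with the
identity automorphism.
\end{ex}

\section{Limits of the theory}
\label{sec:limits}

Our results fall short of the strongest statements one could hope for in two
respects. First, for a correspondence that is not Vietoris, the space $K_D$
records the whole future of the points of $D$, so the index is not determined
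by $F$ on $\cl D$. Nor is it invariant under continuation. Second,
Corollary~\ref{cor:forman} is exact only when regular multivectors have
greatest elements. We now show that there are genuine obstructions in both
cases.

\subsection{Locality and continuation}
In this subsection $R$ is a field, and all maps are lower semicontinuous with
nonempty closed values. Consider a rule which assigns to each isolated
invariant set $S$ of each such map $F$ a graded vector space $C(S,F)$ with an
automorphism. One would like it to have the following properties.
\begin{itemize}
\item[(C1)] If $F$ has acyclic values, then $C(S,F)$ is isomorphic to the index
of \cite{bmw} for the Leray functor.
\item[(C2)] If $A$ is closed and $F(A)\subseteq A$, then in each degree $k$
\[
  \dim C_k(\Inv X,F)\le\dim C_k(\Inv A,F)+\dim C_k(\Inv(X\setminus A),F).
\]
\item[(C3)] If $F'\le F$ and $F'$ has acyclic values, then $C(\Inv_{F'}X,F')$
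is a subquotient of $C(\Inv_FX,F)$, compatibly with the automorphisms.
\item[(C4)] \emph{Locality.} If $D$ is a block for $F$ and $F'$, and if $F=F'$
on $\cl D$, then $C(\Inv_FD,F)\cong C(\Inv_{F'}D,F')$.
\item[(C5)] \emph{Continuation.} If $F'\le F$ and $D$ is a block for both, then
$C(\Inv_FD,F)\cong C(\Inv_{F'}D,F')$.
\end{itemize}

\begin{thm}[Obstructions]
\label{thm:nogo}
The index $\CH^*$ satisfies {\rm(C1)--(C3)}. No rule satisfies
{\rm(C1)--(C4)}, and no rule satisfies both {\rm(C1)} and {\rm(C5)}.
\end{thm}
\begin{proof}
For $\CH^*$, property (C1) follows from Theorem~\ref{thm:finite}, because a
matrix is similar to its transpose. Properties (C2) and (C3) follow from
Propositions~\ref{prop:exact} and~\ref{prop:cont}.

On a discrete space with two points, the map $F(x)=X$ contains both the
identity and a constant map. For the block $X$ these have indices of dimensions
$2$ and $1$. So (C1) contradicts (C5).

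For the remaining claim, let $X$ be the face poset of a wedge of three oriented
circles at a vertex $v$. In cyclic order, their cells are
\[
  E:\ v,E_1,a_1,E_2,a_2,E_3,\qquad Z:\ v,Z_1,z,Z_2,\qquad B:\ v,B_1,b,B_2 .
\]
Define two cellular maps $f_0$ and $f_1$ as follows. Both fix $B$ and the
closed edge $E_3$. Both map $a_1$ to $z$, the edge $E_1$ onto $Z_1$, and the
edge $E_2$ onto the arc $Z_2E_1E_2$. The map $f_0$ collapses $Z$ to $v$, while
$f_1$ maps $Z_k$ onto $B_k$ for $k=1,2$. Let $F_i(x)$ be the set of cells in
the image of the closed cell $x$ under $f_i$. This is a vertex or a closed arc,
so $F_i$ is lower semicontinuous with closed and acyclic values. By the acyclic
carrier theorem, $F_i$ and $f_i$ induce the same map in homology. On $H_1(X)$
both maps act by $E\mapsto E+Z$ and $B\mapsto B$, while $f_0$ sends $Z$ to $0$
and $f_1$ sends $Z$ to $B$. The eventual image has the basis $E+Z,\,B$ in both
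cases. So in degree one the Leray reductions are
\begin{equation}
\label{eq:jordan}
  \begin{pmatrix}1&0\\0&1\end{pmatrix}\ \text{for }F_0,\qquad
  \begin{pmatrix}1&0\\1&1\end{pmatrix}\ \text{for }F_1 .
\end{equation}

Put $F(x)=F_0(x)\cup F_1(x)$ and $A=Z\cup B$, and suppose that (C1)--(C4)
hold. The sets $A$ and $B$ are closed and forward invariant for $F$ and $F_0$.
Thus $B$ and $X\setminus A$ are blocks for both maps, and $\Inv_FA=B$. The maps
$F$ and $F_0$ agree on $B$ and on $\cl(X\setminus A)=E$. Both $H_1(X|B)$ and
$H_1(X|X\setminus A)$ are one-dimensional. So (C4), (C1) and (C2) give
$\dim C_1(\Inv_FX,F)\le2$. By (C3), this space has both automorphisms in
\eqref{eq:jordan} as subquotients, and so it is isomorphic to each of them.
This is impossible, since they are not similar.
\end{proof}

One might try to avoid the path space by using the linear relation
$q_*p_*^{-1}$ on the homology of an index pair, for which \cite{flpw} provides
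a classification up to shift equivalence. This does not give a well-defined
index.

\begin{ex}[Linear relations]
Let $X=\{a,b,c\}$ be discrete, with $F(a)=\{b,c\}$, $F(b)=\{b\}$ and
$F(c)=\{c\}$. Both $(X,\emptyset)$ and $(S,\emptyset)$ are index pairs for
$S=\{b,c\}$. For the second pair the relation is the identity of $R^2$. For the
first it is $sr$, where $r:H_0(X)\to R$ is the augmentation and $s$ relates
$\lambda\in R$ to all $\lambda_1b+\lambda_2c$ with
$\lambda_1+\lambda_2=\lambda$. Since $rs=\id_R$, this relation is shift
equivalent to the identity of $R$. A shift equivalence between two identities
is an isomorphism, so the two classes differ.
\end{ex}

\subsection{General multivectors}
We use the theorem of Lyndon and Sch\"utzenberger \cite{ls}: if $a^k=b^lc^m$ in
a free group, with $k,l,m\ge2$, then $a,b,c$ lie in a cyclic subgroup.

\begin{prop}[Greatest elements cannot be dispensed with]
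\label{prop:ls}
Let $R=\ZZ$. There is a multivector field with two connected multivectors such
that no Vietoris correspondence on the same space has the same isolated
invariant sets and the same homological Conley indices for the Leray functor.
\end{prop}
\begin{proof}
The presentation complex of $\Pi=\langle a,b,c\mid a^2=b^2c^3\rangle$ has
$H_1\cong\ZZ^2$ and $H_2=0$. Choose a map to it from a wedge of two circles
which is a homology isomorphism, and make it simplicial. Let $X$ be the face
poset of its simplicial mapping cylinder, and let $M\subseteq X$ be the closed
set given by the wedge. The field $\cV=\{M,X\setminus M\}$ has connected
multivectors, and $X\setminus M$ is regular. Its only nonempty isolated
invariant set is $M$, whose index in degree one is $\ZZ^2$.

Suppose that a Vietoris correspondence $(\Gamma,p,q)$ has the same isolated
invariant sets and indices. Then $\Inv X=M$. The index of $M$ can be computed
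from the block $X$, so every power of $I_X$ has rank two on $H_1(X)$. Let $n$
be the cardinality of $X$. The map $\kappa_0:\Gamma^n\to X$ is Vietoris, and
$\alpha\beta=\beta\alpha$ gives $I_X^n=(\kappa_n)_*(\kappa_0)_*^{-1}$. A path
$x_0,\dots,x_n$ repeats a point, and it can be continued forever because $p$ is
surjective. Hence $\kappa_n$ takes values in $\Inv X=M$.

The preimages of closed simplices under $|\kappa_0|$ are acyclic. The same is
true for the pullback of $|\kappa_0|$ to the universal cover of $|X|$, so this
pullback is a homology isomorphism. The induced cover of $|\Gamma^n|$ is
therefore connected and has $H_1=0$. This means that
$\pi_1|\Gamma^n|\to\pi_1|X|\cong\Pi$ is surjective with perfect kernel. A free
group has no nontrivial perfect subgroup. Thus the homomorphism
$\pi_1|\Gamma^n|\to\pi_1|M|$ induced by $\kappa_n$ factors through $\Pi$, and
by \cite{ls} its image is cyclic. So $I_X^n$ has rank at most one on $H_1(X)$,
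a contradiction.
\end{proof}

\section{Future work and open problems}
\label{sec:future}

We close with three questions which are left open.

The first concerns computation. Formula \eqref{eq:tower} describes the index by
finite data, but it gives no stopping rule. We do not know whether the
vanishing of $\CH^*$ is decidable for arbitrary maps.

The second concerns Proposition~\ref{prop:ls}, whose proof uses the Vietoris
property. It is conceivable that every multivector field with connected
multivectors is realized exactly by a correspondence that is not Vietoris.

The third is the link with classical dynamics asked for in \cite{bmw}. Our
index is obtained from a continuous map on a compact metrizable space, but the
sets $W_D[0,0]$ need not be isolating neighborhoods for that map. It remains to
decide which correspondences have a classical model on $|X|$ with corresponding
isolated invariant sets and indices, as Forman vector fields do by \cite{mw}.

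\begin{thebibliography}{99}

\bibitem{akin} E.~Akin, \emph{The General Topology of Dynamical Systems},
Graduate Studies in Mathematics 1, Amer. Math. Soc., 1993.

\bibitem{barmak} J.~A.~Barmak, \emph{Algebraic Topology of Finite Topological
Spaces and Applications}, Lecture Notes in Mathematics 2032, Springer, 2011.

\bibitem{bmw} J.~Barmak, M.~Mrozek and T.~Wanner, Conley index for multivalued
maps on finite topological spaces, \emph{Found. Comput. Math.},
doi:10.1007/s10208-024-09685-4. Numbering refers to arXiv:2310.03099.

\bibitem{bmmp} B.~Batko, K.~Mischaikow, M.~Mrozek and M.~Przybylski, Conley
index approach to sampled dynamics, arXiv:1904.03757.

\bibitem{bm} B.~Batko and M.~Mrozek, Weak index pairs and the Conley index for
discrete multivalued dynamical systems, \emph{SIAM J. Appl. Dyn. Syst.} 15
(2016), 1143--1162.

\bibitem{cmr} P.~J.~Chocano, M.~A.~Mor\'on and F.~R.~Ruiz del Portal,
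Coincidence theorems for finite topological spaces, arXiv:2010.12804.

\bibitem{conley} C.~Conley, \emph{Isolated Invariant Sets and the Morse Index},
CBMS Regional Conference Series in Mathematics 38, Amer. Math. Soc., 1978.

\bibitem{es} S.~Eilenberg and N.~Steenrod, \emph{Foundations of Algebraic
Topology}, Princeton University Press, 1952.

\bibitem{forman} R.~Forman, Combinatorial vector fields and dynamical systems,
\emph{Math. Z.} 228 (1998), 629--681.

\bibitem{fr} J.~Franks and D.~Richeson, Shift equivalence and the Conley index,
\emph{Trans. Amer. Math. Soc.} 352 (2000), 3305--3322.

\bibitem{flpw} B.~Furmanek, F.~O.~{\L}anecki, M.~Przybylski and J.~Wiseman,
Linear relations of finite length modules are shift equivalent to maps,
arXiv:2503.10829.

\bibitem{gorniewicz} L.~G\'orniewicz, \emph{Topological Fixed Point Theory of
Multivalued Mappings}, second edition, Springer, 2006.

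\bibitem{km} T.~Kaczynski and M.~Mrozek, Conley index for discrete multi-valued
dynamical systems, \emph{Topology Appl.} 65 (1995), 83--96.

\bibitem{lkmw} M.~Lipi\'nski, J.~Kubica, M.~Mrozek and T.~Wanner,
Conley--Morse--Forman theory for generalized combinatorial multivector fields
on finite topological spaces, \emph{J. Appl. Comput. Topol.} 7 (2023),
139--184.

\bibitem{ls} R.~C.~Lyndon and M.~P.~Sch\"utzenberger, The equation
$a^M=b^Nc^P$ in a free group, \emph{Michigan Math. J.} 9 (1962), 289--298.

\bibitem{mccord} M.~C.~McCord, Singular homology groups and homotopy groups of
finite topological spaces, \emph{Duke Math. J.} 33 (1966), 465--474.

\bibitem{morita} Y.~Morita, Conley index theory without index pairs. I: The
point-set level theory, arXiv:2109.10588.

\bibitem{mrozek90} M.~Mrozek, Leray functor and cohomological Conley index for
discrete dynamical systems, \emph{Trans. Amer. Math. Soc.} 318 (1990),
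149--178.

\bibitem{mrozek17} M.~Mrozek, Conley--Morse--Forman theory for combinatorial
multivector fields on Lefschetz complexes, \emph{Found. Comput. Math.} 17
(2017), 1585--1633.

\bibitem{mw} M.~Mrozek and T.~Wanner, Creating semiflows on simplicial
complexes from combinatorial vector fields, \emph{J. Differential Equations}
304 (2021), 375--434.

\bibitem{pmw} M.~Przybylski, M.~Mrozek and J.~Wiseman, The Szymczak functor on
the category of finite sets and finite relations, arXiv:2203.08525.

\bibitem{rs} J.~W.~Robbin and D.~Salamon, Dynamical systems, shape theory and
the Conley index, \emph{Ergodic Theory Dynam. Systems} 8* (1988), 375--393.

\bibitem{szymczak} A.~Szymczak, The Conley index for discrete semidynamical
systems, \emph{Topology Appl.} 66 (1995), 215--240.

\end{thebibliography}

\end{document}
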